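\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[linktocpage,unicode]{hyperref}

\title[A short proof of a finite triple product identity]{A short proof of the Touchard-Riordan--like formula \\ behind Jacobi's triple product identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05A19, 30B70, Secondary: 05A15, 33D45}
\keywords{Touchard-Riordan formula, continued fractions, Jacobi's triple product identity, Genocchi numbers}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cmo}{\genfrac{}{}{0pt}{}{}{-}}
\newcommand\qint[1]{\left[ #1\right]_q}
\newcommand\yqint[1]{\left[ #1\right]_{y,q}}
\newcommand\yiqint[1]{\left[ #1\right]_{y^{-1},q}}

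\begin{document}

\begin{abstract}
Josuat-Verg\`es and Kim found a Touchard-Riordan--like formula in two variables $q$ and $y$, which contains the
formula for $q$-secant numbers and leads to Jacobi's triple product identity. Their proof depends on a matrix identity
whose verification is left to a computer. We give a self-contained proof of about one page. Each side of the formula is
a linear functional on polynomials, and we check that the two functionals agree on a basis of products. This takes a
pair of two-term relations for the continued fraction, and one telescoping sum for the other side. We also show that
their formula for $q$-Genocchi numbers, which had a separate proof, follows by differentiating in $y$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\qint n=(1-q^n)/(1-q)$ and $B_{n,k}=\binom{2n}{n-k}-\binom{2n}{n-k-1}$. The enumeration of chord diagrams by
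crossings, due to Touchard \cite{touchard} and Riordan \cite{riordan}, amounts to the expansion
\[
  [z^n] \left(  \frac 11 \cmo \frac{\qint1z}{1} \cmo \frac{\qint2z}{1} \cmo \dotsb \right)
  = \frac{1}{(1-q)^n} \sum_{k=0}^n B_{n,k}\,(-1)^k q^{\binom{k+1}2},
\]
where continued fractions are written as in Definition~\ref{def:frac}. Josuat-Verg\`es \cite{josuat} obtained a formula
of the same shape for $q$-secant numbers, in which each $\qint n$ is replaced with its square. It is the case $y=-1$ of
the following result, the main theorem of Josuat-Verg\`es and Kim \cite{JVK}.

\begin{thm}\label{thm:main}
Let $\yqint{n}=(1+yq^n)/(1-q)$. For all $n\geq0$,
\begin{multline*}
 [z^n] \left(  \frac 11 \cmo \frac{\yqint{1}\yiqint{1}z}{1} \cmo
\frac{\qint{2}^2z}{1} \cmo
\frac{\yqint{3}\yiqint{3}z}{1} \cmo
\frac{\qint{4}^2z}{1} \cmo \dotsb \right)  \\
= \frac{1}{(1-q)^{2n}} \sum_{k=0}^n B_{n,k}\, q^{k(k+1)}\sum_{j=-k}^{k} y^j q^{-j^2}.
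\end{multline*}
\end{thm}

The proof in \cite{JVK} passes to a T-fraction and shows that it satisfies a $q$-difference equation. For this, the
T-fraction is written as an infinite product of $2\times2$ matrices. The key step is a closed form for a finite product
of such matrices and their inverses \cite[Lemma~7.3]{JVK}, and its verification is referred to a computer algebra
system. More proofs exist when $y=-1$. The original one \cite{josuat} uses basic hypergeometric series, and the first
part of \cite{JVK} gives a combinatorial one. Prodinger \cite{prodinger} gives one by Heine's transformation, and another
by induction from a computer-proved recurrence.

There is also a possible route through orthogonal polynomials. It is observed at the end of \cite{JVK} that the
left-hand side is a moment of rescaled continuous dual $q$-Hahn polynomials. General formulas for these moments are due
to Corteel, Stanley, Stanton and Williams \cite{CSSW} and to Kim and Stanton \cite[Theorem~2.3]{KS}. They are multiple
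sums, which would still have to be reduced to the one above.

\medskip

The purpose of this article is to give a short proof of Theorem~\ref{thm:main} that can be checked by hand. We regard
each side as the value at $x^n$ of a linear functional, and compare the two functionals on a basis other than the
monomials. On that basis, both take the same product of factors as their value. The proof uses no T-fraction, no
functional equation, and no summation or transformation formula for $q$-series.

The basis is the Askey-Wilson basis, and its use for computing moments is well established, see
\cite{CSSW,GZ,GITZ}. In particular, the value of the first functional (Lemma~\ref{lem:L}) is a special case of a known
evaluation. We prove it directly from the continued fraction, and give the precise connections in
Remark~\ref{rem:credit}. What appears to be new is that the second functional telescopes on this basis
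(Lemma~\ref{lem:M}), so that there is no need to expand $x^n$ in it.

\medskip

Section~\ref{sec:prelim} sets up the two functionals and Section~\ref{sec:proof} contains the proof. The remaining two
sections deduce the T-fraction form of the theorem and the $q$-Genocchi formula of \cite{JVK}.

\section{Preliminaries}
\label{sec:prelim}

We work over the field $K=\mathbb{Q}(q,y)$.

\begin{defn}\label{def:frac}
The \emph{S-fraction} of a sequence $\gamma=\{\gamma_h\}_{h\geq1}$ is the formal power series
\[
  S_\gamma(z)=\frac{1}{1} \cmo \frac{\gamma_1 z}{1} \cmo \frac{\gamma_2 z}{1}\cmo\dotsb
  =\cfrac{1}{1-\cfrac{\gamma_1z}{1-\cfrac{\gamma_2z}{1-\dotsb}}}.
\]
The \emph{T-fraction} $T_\gamma(z)$ is defined in the same way, with $1+z$ in place of each partial denominator $1$.
\end{defn}

A \emph{Dyck path} is a sequence of up steps and down steps that starts and ends at height $0$ and never goes below
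it. We need the classical interpretation of S-fractions \cite{flajolet}.

\begin{lem}\label{lem:dyck}
Suppose $\gamma_h=u_hd_h$. Give weight $u_h$ to an up step from height $h-1$ to $h$, and weight $d_h$ to a down step
from $h$ to $h-1$. Then $[z^n]S_\gamma(z)$ is the sum, over Dyck paths of length $2n$, of the product of the weights of
the steps.
\end{lem}

\begin{proof}
Let $A_h$ be the generating function of the paths from height $h$ to height $h$ that never go below $h$, with $z$
marking up steps. Cutting a path at its returns to $h$ gives $A_h=1/(1-\gamma_{h+1}zA_{h+1})$, so $A_0=S_\gamma(z)$.
\end{proof}

From now on, for $h,k\geq0$, let
\[
 \lambda_h=\begin{cases}(1+yq^h)(1+y^{-1}q^h)&\text{if $h$ is odd,}\\ (1-q^h)^2&\text{if $h$ is even,}\end{cases}
 \qquad\qquad
 \nu_k=q^{k(k+1)}\sum_{j=-k}^k y^jq^{-j^2}.
\]

\begin{defn}
The linear functionals $L,M\colon K[x]\to K$ are defined by $L(x^n)=[z^n]S_\lambda(z)$ and
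\[
 M(p)=\sum_{k\geq0}(c_k-c_{k+1})\,\nu_k, \qquad\text{where}\quad p(s+2+s^{-1})=\sum_{k\in\mathbb{Z}}c_ks^k.
\]
\end{defn}

For $p=x^n$ we have $p(s+2+s^{-1})=s^{-n}(1+s)^{2n}$, so $c_k-c_{k+1}=B_{n,k}$. Hence Theorem~\ref{thm:main},
multiplied by $(1-q)^{2n}$, says exactly that $L(x^n)=M(x^n)$.

\section{Proof of the Touchard-Riordan--like formula}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomial
\[
  \phi_n(x)=\prod_{i=0}^{n-1}\big(q^{2i}x+\lambda_{2i}\big)
\]
has degree $n$, so $\{\phi_n\}_{n\geq0}$ is a basis of $K[x]$. By the two lemmas below, $L$ and $M$ agree on this
basis. Thus $L=M$.
\end{proof}

\begin{lem}\label{lem:M}
For $n\geq0$, we have $M(\phi_n)=\lambda_1\lambda_3\dotsm\lambda_{2n-1}$.
\end{lem}

\begin{proof}
Write
\begin{align*}
 \Phi(s)&=\prod_{i=0}^{n-1}(1+q^{2i}s)(1+q^{2i}s^{-1})=\sum_k c_ks^k,\\
 F(s)&=\prod_{i=0}^{n-1}(1+q^{2i+1}s)(1+q^{2i+1}s^{-1})=\sum_k a_ks^k.
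\end{align*}
Then $\Phi(s)=\phi_n(s+2+s^{-1})$, $F(y)=\lambda_1\lambda_3\dotsm\lambda_{2n-1}$, and $a_{-k}=a_k$. Comparing factors,
we see that
\[
 F(s/q)=\frac{s+q^{2n}}{1+s}\,\Phi(s), \qquad F(qs)=\frac{1+q^{2n}s}{1+s}\,\Phi(s),
\]
and therefore
\begin{equation}\label{eq:key}
 (1-s^{-1})\,\Phi(s)=F(s/q)-s^{-1}F(qs).
\end{equation}
The coefficient of $s^k$ in \eqref{eq:key} reads $c_k-c_{k+1}=q^{-k}a_k-q^{k+1}a_{k+1}$. After multiplication by
$q^{k(k+1)}$, this telescopes:
\[
 M(\phi_n)=\sum_{j\in\mathbb{Z}}y^jq^{-j^2}\sum_{k\geq|j|}\Big(q^{k^2}a_k-q^{(k+1)^2}a_{k+1}\Big)
 =\sum_{j\in\mathbb{Z}}y^ja_{|j|}=F(y). \qedhere
\]
\end{proof}

\begin{lem}\label{lem:L}
For $n\geq0$, we have $L(\phi_n)=\lambda_1\lambda_3\dotsm\lambda_{2n-1}$.
\end{lem}

\begin{proof}
Define two linear operators on $K[v,v^{-1}]$ by
\[
 (Ef)(v)=f(q^2v),\qquad
 (Df)(v)=\frac{(1+yqv)(1+y^{-1}qv)f(v)-(1-v)^2f(q^{-2}v)}{v}.
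\]
Let $g_{2m}=\prod_{i=0}^{m-1}(v-q^{2i})$ and $g_{2m+1}=q^{2m}g_{2m}$ for $m\geq0$, and let $g_{-1}=0$. Then
\begin{equation}\label{eq:steps}
 Eg_{2m}=g_{2m+1}+(q^{2m}-1)\,g_{2m-1},\qquad
 Dg_{2m+1}=(q^{2m+2}-1)\,g_{2m+2}+\lambda_{2m+1}\,g_{2m}.
\end{equation}
The first relation is clear for $m=0$. For $m\geq1$ it holds because $Eg_{2m}=(q^2v-1)g_{2m-1}$ and
$g_{2m+1}=(q^2v-q^{2m})g_{2m-1}$. For the second, note that
$(v-1)g_{2m+1}(q^{-2}v)=g_{2m+2}=(v-q^{2m})g_{2m}$, so that
\[
 \frac{Dg_{2m+1}}{g_{2m}}=\frac{q^{2m}(1+yqv)(1+y^{-1}qv)-(v-1)(v-q^{2m})}{v}
 =(q^{2m+2}-1)(v-q^{2m})+\lambda_{2m+1}.
\]

Read the index of $g_h$ as a height. By \eqref{eq:steps}, applying $E$ and $D$ alternately to $g_0=1$ generates
paths with the weights of Lemma~\ref{lem:dyck}, where $(u_h,d_h)=(1,\lambda_h)$ for odd $h$ and $u_h=d_h=q^h-1$ for
even $h$. In both cases $u_hd_h=\lambda_h$. Since $g_{2m}(1)=0$ for $m\geq1$, setting $v=1$ in $(DE)^n1$ keeps only the
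paths that end at height $0$, and gives $L(x^n)$. By linearity,
\begin{equation}\label{eq:Lop}
 L(p)=\big(p(DE)\,1\big)(1)\qquad\text{for all $p\in K[x]$.}
\end{equation}

On the other hand, the definitions of $D$ and $E$ at $v=q^{2i}$ give, for every $f$,
\[
 \big((q^{2i}DE+\lambda_{2i})f\big)(q^{2i})=\lambda_{2i+1}\,f(q^{2i+2}).
\]
Using this for $i=0,1,\dots,n-1$ in turn removes the factors of $\phi_n(DE)$ one by one, so
$\big(\phi_n(DE)f\big)(1)=\lambda_1\lambda_3\dotsm\lambda_{2n-1}\,f(q^{2n})$. Now take $f=1$ and apply \eqref{eq:Lop}.
\end{proof}

\section{The T-fraction form of the theorem}
\label{sec:T}

The next statement is \cite[Theorem~7.1]{JVK}. It is the finite version of the triple product identity, from which
Jacobi's identity is obtained there by letting $k\to\infty$.

\begin{cor}\label{cor:T}
We have $T_\lambda(z)=\sum_{k\geq0}\nu_kz^k$.
\end{cor}

\begin{proof}
Let $U_k$ be the polynomial such that $U_k(s+2+s^{-1})=\sum_{j=-k}^ks^j$. With $x=s+2+s^{-1}$ we have
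\[
 \sum_{k\geq0}U_k(x)z^k=\frac{1+z}{(1-sz)(1-s^{-1}z)}=\frac{1+z}{(1+z)^2-xz}=\sum_{n\geq0}\frac{x^nz^n}{(1+z)^{2n+1}}.
\]
For any sequence $\gamma$, let $L_\gamma(x^n)=[z^n]S_\gamma(z)$. Dividing each level of $T_\gamma(z)$ by $1+z$ gives the
first equality below, and the previous display gives the second:
\begin{equation}\label{eq:ST}
 T_\gamma(z)=\frac1{1+z}\,S_\gamma\Big(\frac{z}{(1+z)^2}\Big)=\sum_{k\geq0}L_\gamma(U_k)\,z^k.
\end{equation}
Finally $L_\lambda(U_k)=M(U_k)$ by Theorem~\ref{thm:main}, and $M(U_k)=\nu_k$ by the definition of $M$.
\end{proof}

\section{\texorpdfstring{The formula for $q$-Genocchi numbers}{The formula for q-Genocchi numbers}}
\label{sec:geno}

We use $t$ for the variable here. Let $\gamma_{2m-1}=(1-t^m)^2$ and $\gamma_{2m}=(1-t^m)(1-t^{m+1})$. The analog of
Genocchi numbers studied in \cite{JVK} is defined by $(1-t)^{2n}G_{2n+2}(t)=[z^n]S_\gamma(z)$. The following formula is
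\cite[Theorem~9.1]{JVK}, where it is proved by means of a second matrix identity.

\begin{cor}
Let $P_k=\sum_{i=0}^k(-1)^i(2i+1)t^{\binom{k+1}2-\binom{i+1}2}$ for $k\geq0$, and $P_{-1}=0$. Then
\[
 G_{2n+2}(t)=\frac1{(1-t)^{2n}}\sum_{k=0}^nB_{n,k}\,\frac{P_{k-1}+2P_k+P_{k+1}}{t-1}.
\]
\end{cor}

\begin{proof}
Put $t=q^2$. At $y=-q$ we have $\lambda_1=0$, $y\,\partial_y\lambda_1=1-t$, and $\lambda_{h+1}=\gamma_h$ for $h\geq1$. So
applying $y\,\partial_y$ to Corollary~\ref{cor:T} and setting $y=-q$ gives
\[
 \frac{(1-t)\,z\,T_\gamma(z)}{(1+z)^2}=\sum_{k\geq0}z^k\sum_{j=-k}^k(-1)^jj\,t^{\binom{k+1}2-\binom j2}
 =\sum_{k\geq0}\big((-1)^k(k+1)-P_k\big)z^k.
\]
In the last step we added and subtracted the term $j=k+1$, and paired $j=-i$ with $j=i+1$. It follows that
$(t-1)zT_\gamma(z)=(1+z)^2\sum_{k\geq0}P_kz^k-1$. By \eqref{eq:ST}, this means
$L_\gamma(U_k)=(P_{k-1}+2P_k+P_{k+1})/(t-1)$. Now apply $L_\gamma$ to $x^n=\sum_{k=0}^nB_{n,k}U_k(x)$, an identity which is
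checked by comparing coefficients of $s^j$.
\end{proof}

\section*{Final remarks and open problems}

\begin{remark}\label{rem:credit}
Write $(a;q)_n=(1-a)(1-aq)\dotsm(1-aq^{n-1})$. The normalized Askey-Wilson functional sends
$(ae^{i\theta};q)_n(ae^{-i\theta};q)_n$ to $(ab;q)_n(ac;q)_n(ad;q)_n/(abcd;q)_n$, see \cite[Section~3]{CSSW}. Once $L$ is
identified with this functional, Lemma~\ref{lem:L} is the case $(a,b,c,d)=(1,-yq,-y^{-1}q,0)$ in base $q^2$, with
$e^{i\theta}=-s$. Our proof replaces both that identification and the Askey-Wilson integral with \eqref{eq:steps}.

The operator $DE$ is a $q$-analog of the one that defines the Gandhi and Dumont-Foata polynomials. Continued fractions
have been derived from recurrences of this kind before, for instance by Han and Zeng \cite{HZ} and by Josuat-Verg\`es
\cite{josuatDF}. The last paragraph of the proof of Lemma~\ref{lem:L} follows the pattern of an induction used by Gessel
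and Zeng for Wilson polynomials \cite[Section~2]{GZ}.
\end{remark}

\begin{remark}
The computation leading to \eqref{eq:key} is like the usual one for the action of the Askey-Wilson operator on its
basis. The reason it applies here is the relation $q^{-k}\nu_k-q^k\nu_{k-1}=y^k+y^{-k}$ for $k\geq1$, which is the
$q$-difference equation of \cite{JVK} read on coefficients. We use this relation only on the side of the explicit sum,
where it is evident, and never have to verify it for a continued fraction.
\end{remark}

\begin{prob}
The proof above is not bijective, so it does not answer \cite[Problem~2]{JVK}. Can \eqref{eq:key} and \eqref{eq:steps} be
turned into a sign-reversing involution on weighted paths that proves Corollary~\ref{cor:T} for general $y$?
\end{prob}

\end{document}
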